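\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\title{\bf Hierarchy of mutually coupled chaotic maps: invariant measure, entropy and spectrum at every coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jafarizadeh and Behnia found the invariant density of a pair of chaotic interval maps in which one map drives the other. We couple any number of their maps, with feedback, on an arbitrary directed network. The resulting rational maps of the cube have an explicit invariant measure for all values of the coupling constants. Correlations obey an exponential bound that is independent of the network, its size and the couplings. For reciprocal couplings every eigenvalue of the Frobenius-Perron operator is given by a product formula. When the links act in pairwise layers, the Kolmogorov-Sinai entropy is an elementary function of the parameters. On an infinite lattice of any dimension, every spatially periodic state of finite entropy density converges to the explicit measure, so there is no phase transition among such states at any coupling strength.

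\medskip\noindent{\bf PACS: 05.45.Ra, 05.45.Jn}
\end{abstract}

\section{Introduction}

The statistical description of a chaotic map rests on its Frobenius-Perron (FP) operator. A fixed density of this operator gives the Sinai-Ruelle-Bowen (SRB) measure, from which the Kolmogorov-Sinai (KS) entropy follows. The other eigenvalues, called Ruelle resonances, give the rates of approach to equilibrium. These quantities are seldom known exactly, least of all when several nonlinear maps interact.

Jafarizadeh and Behnia \cite{JB} coupled two members of a solvable hierarchy of interval maps \cite{JBKN}. They obtained the invariant density of the pair, and formulas for its entropy when the driven map has degree $2$, $3$, $4$ or $5$. Their coupling acts in one direction only, so the FP equation can be solved one variable at a time. A later extension to networks \cite{JBFA} gives an invariant measure on the synchronized diagonal. The lattice solved by Grigoriev and Schuster \cite{GS} has feedback, but it is a linear map of the torus. Complete resonance spectra are known for expanding Blaschke products of the circle \cite{SBJ1,BJS} and for rational Anosov maps of the two-dimensional torus \cite{SBJ2,PS,SBJ3}; see \cite{Sh} for recent work on mixing rates of Blaschke maps. For nonlinear lattices, SRB measures and exponential mixing have been obtained when the interaction is weak or rare \cite{BS,BrK,KL}, whereas strong coupling can produce phase transitions \cite{BK,dM}.

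In this article we introduce a mutual coupling of the maps of \cite{JB} that is solvable on every network and needs no smallness condition. To our knowledge, it gives the first nonlinear coupled map lattice with feedback for which the invariant measure, the entropy and the whole resonance spectrum are known in closed form at every size and coupling strength.

Several ingredients come from earlier work. The one-site theory is that of Blaschke products and Cauchy measures \cite{Letac,Martin}. M\"obius maps were used as mean-field couplings in \cite{GTP}. Our invariance theorems are counterparts on the torus of the multidimensional Boole identities of \cite{AF,BGPP}. Reading resonances from a triangular Fourier matrix is the method of \cite{SBJ1,SBJ2}. What we add is a network coupling that never lowers the degree of a Fourier mode, and the size-independent estimates that follow from this property.

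Section II recalls the one-site maps, and Section III defines their coupling. Sections IV and V give the invariant measure and the KS entropy. Section VI treats mixing, the spectrum and the infinite lattice. A short conclusion is followed by five appendices with the proofs.

\section{Hierarchy of one-site maps}

For an integer $N\ge2$, the maps of \cite{JB,JBKN} are
\begin{equation}
\Phi_N(x,\alpha)=\frac{\alpha^2T_N(\sqrt x)^2}{1+(\alpha^2-1)T_N(\sqrt x)^2},\qquad x\in[0,1],
\end{equation}
where $T_N$ is the Chebyshev polynomial. In the variable $\tilde x=(1-x)/x$ they become $\tilde x\mapsto\alpha^{-2}\tan^2(N\arctan\sqrt{\tilde x})$. We label them by $q\in(-1,1)$, putting
\begin{equation}
\alpha=\frac{1+q}{1-q}\,\frac{1-q^N}{1+q^N},\qquad \sqrt\beta=\frac{1+q}{1-q}.
\end{equation}
This covers the whole chaotic range, which is $1/N<\alpha<N$ for odd $N$ and $0<\alpha<N$ for even $N$.

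Define an angle $\theta$, up to its sign, by
\begin{equation}\label{angle}
\tan^2\frac\theta2=\beta\,\frac{1-x}{x},\qquad
c=\cos\theta=\frac{x-\beta(1-x)}{x+\beta(1-x)},
\end{equation}
and let $z=e^{\ii\theta}$ be the corresponding point of the unit circle $\T$. If $\theta$ is uniformly distributed, then $x$ has the density found in \cite{JB,JBKN}:
\begin{equation}
\mu_\beta(x)=\frac1\pi\,\frac{\sqrt\beta}{\sqrt{x(1-x)}\,\bigl(\beta+(1-\beta)x\bigr)} .
\end{equation}

For $-1<a<1$ the M\"obius map
\[
M_a(z)=\frac{z+a}{1+az}
\]
preserves $\T$ and multiplies $\tan(\theta/2)$ by $(1-a)/(1+a)$. Hence $\Phi_N$ lifts to the Blaschke product
\begin{equation}\label{B}
B(z)=M_{-q^N}\bigl(M_q(z)^N\bigr).
\end{equation}
This map fixes $0$, with multiplier
\begin{equation}
\lambda=B'(0)=\frac{Nq^{N-1}(1-q^2)}{1-q^{2N}} .
\end{equation}
The Schwarz lemma gives $|\lambda|<1$. On $\T$ we have $|B'(z)|=\sum_a(1-|a|^2)/|z-a|^2>1$, the sum being over the $N$ zeros of $B$, one of which is $0$.

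\section{Hierarchy of mutually coupled maps}

Let $V$ be a finite or countable set of sites. Site $i$ carries its own map $\Phi_{N_i}(\cdot,\alpha_i)$, with the associated $q_i,\beta_i,\lambda_i,B_i$ and the variables $x_i,\theta_i,z_i,c_i$. We fix $\lambda_*<1$ with $|\lambda_i|\le\lambda_*$ for all $i$. This is no restriction when $V$ is finite. From now on $B$ denotes the product of the maps $B_i$, acting on $\T^V$.

The coupling function is the degree-one analogue of the hierarchy. For $g>0$ let $\phi_g$ be the continuous odd function with
\begin{equation}
\tan\frac{\phi_g(\psi)}2=g\tan\frac\psi2 ,
\end{equation}
and put $\phi_0=0$. With the convention $M_1=1$,
\[
e^{\ii\phi_g(\psi)}=M_\epsilon(e^{\ii\psi}),\qquad \epsilon=\frac{1-g}{1+g}.
\]

A \emph{layer} is a matrix $g=(g_{ij})$ with nonnegative entries, zero diagonal and finitely many nonzero entries in each row. It acts on all sites simultaneously by
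\begin{equation}\label{C}
C_g(\theta)_i=\theta_i+\sum_j\bigl[\phi_{g_{ij}}(\theta_i+\theta_j)+\phi_{g_{ij}}(\theta_i-\theta_j)\bigr].
\end{equation}
With $\epsilon_{ij}=(1-g_{ij})/(1+g_{ij})$, this reads
\begin{equation}\label{Cz}
C_g(z)_i=z_i\prod_j\frac{z_i^2+2\epsilon_{ij}c_jz_i+\epsilon_{ij}^2}{1+2\epsilon_{ij}c_jz_i+\epsilon_{ij}^2z_i^2}.
\end{equation}
Thus site $j$ influences site $i$ unless $g_{ij}$ is $0$ or $1$. As in \cite{JB}, one variable modulates the parameters of the map acting on another, but now the network may contain loops.

The map $C_g$ commutes with each reflection $\theta_j\mapsto-\theta_j$, so it induces a continuous map $\Gamma_g$ of the cube $[0,1]^V$. The real part of (\ref{Cz}) is rational in $z_i$ and the $c_j$, and is unchanged by $z_i\mapsto1/z_i$. Therefore $\Gamma_g$ is rational in the $c_j$, and hence in the $x_j$.

Given layers $g^{(1)},\dots,g^{(L)}$, the coupled map and its lift to the torus are
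\begin{equation}\label{Phi}
\Phi=\Gamma_{g^{(L)}}\circ\dots\circ\Gamma_{g^{(1)}}\circ\prod_{i\in V}\Phi_{N_i}(\cdot,\alpha_i),
\qquad
F=C_{g^{(L)}}\circ\dots\circ C_{g^{(1)}}\circ B .
\end{equation}
We call a layer \emph{reciprocal} if $g_{ij}=g_{ji}$. We call it \emph{pairwise} if, in addition, each row has at most one nonzero entry. Any finite directed weighted graph is realized by a single layer. Any finite undirected one is also realized by pairwise layers, through a colouring of its edges.

Two examples illustrate the definition. For two sites with $g_{12}=g_{21}=g$, put $y_i=\beta_i(1-x_i)/x_i$. The addition formula for the tangent shows that $\Gamma_g$ sends $y_1$ to
\begin{equation}
Y_1=y_1\left(\frac{1-y_1y_2-g^2(y_1-y_2)+2g(1+y_2)}{1-y_1y_2-g^2(y_1-y_2)-2gy_1(1+y_2)}\right)^2,
\end{equation}
and $Y_2$ follows by exchanging the indices. The \emph{brick-wall ring} has an even number $d\ge4$ of sites and two pairwise layers of strength $g$. The first joins $(1,2),(3,4),\dots$ and the second joins $(2,3),\dots,(d,1)$.

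\section{Invariant measure}

Let $m$ be the uniform probability measure on $\T^V$. Its image on the cube under (\ref{angle}) is
\begin{equation}\label{mu}
d\mu=\prod_{i\in V}\frac1\pi\,\frac{\sqrt{\beta_i}\;dx_i}{\sqrt{x_i(1-x_i)}\,\bigl(\beta_i+(1-\beta_i)x_i\bigr)} .
\end{equation}
The two theorems of this section are proved in Appendix A.

\begin{theorem}\label{inv}
The map $B$ and every layer $C_g$ preserve $m$. Hence $\Phi$ preserves $\mu$, for every network and all coupling constants.
\end{theorem}

The density of the coupled pair of \cite{JB} is recovered as follows. Take $V=\{1,\dots,d\}$, and let $\beta_i$ in (\ref{angle}), and with it $q_i$ in (\ref{B}), be a measurable function of $x_{i+1},\dots,x_d$. Integrating over $\theta_1,\theta_2,\dots$ in turn shows that $B$ still preserves $m$. By Theorem \ref{inv}, so does $F$. The map that $F$ induces on the cube therefore has the invariant density
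\begin{equation}
\prod_{i=1}^d\mu_{\beta_i(x_{i+1},\dots,x_d)}(x_i).
\end{equation}
With two sites and no layers, this is the map of \cite{JB} with its density (IV-7). In the rest of the paper the $\beta_i$ are constants.

One can say exactly which couplings built from $\phi_g$ have the invariance property, including couplings of more than two sites.

\begin{theorem}\label{crit}
Let $(u_a,v_a)$ be finitely many pairs of vectors in $\Z^d$. The map
\begin{equation}\label{gen}
C(\theta)=\theta+\sum_a\phi_{g_a}(u_a\cdot\theta)\,v_a
\end{equation}
of $\T^d$ preserves $m$ for all choices of $g_a>0$ if and only if every principal minor of the matrix $K=(u_a\cdot v_b)$ is nonnegative.
\end{theorem}

For instance, $v_a=u_a$ is always allowed, because $K$ is then a Gram matrix. Reversing the sign of the coupling in (\ref{C}) is not allowed, because the diagonal entries of $K$ become $-1$.

\section{Kolmogorov-Sinai entropy}

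Let $V$ be finite. The Jacobian matrix of $C_g$ is $I+A_g$, where
\begin{equation}\label{A}
(A_g)_{ii}=\sum_j(t^+_{ij}+t^-_{ij}),\qquad (A_g)_{ij}=t^+_{ij}-t^-_{ij}\quad(j\ne i),
\end{equation}
and $t^\pm_{ij}=\phi'_{g_{ij}}(\theta_i\pm\theta_j)\ge0$. Appendix B gives the following result.

\begin{theorem}\label{ent}
The map $F$ is uniformly expanding for all coupling constants, and
\begin{equation}\label{h}
h(\mu,\Phi)=\sum_{i\in V}\ln\frac{N_i(1-q_i^2)}{1-q_i^{2N_i}}+\sum_{l=1}^LJ(g^{(l)}),
\end{equation}
where $J(g)=\int\ln\det(I+A_g)\,dm\ge0$. For a pairwise layer,
\begin{equation}\label{J}
J(g)=4\sum_{i<j}\ln\frac{\sqrt{1+2g_{ij}}+\sqrt{g_{ij}^2+2g_{ij}}}{1+g_{ij}} .
\end{equation}
\end{theorem}

The first sum in (\ref{h}) consists of the one-site entropies of \cite{JB}, written in terms of $q_i$. A weak link in a pairwise layer adds $4\sqrt{2g}+O(g)$, so the entropy has a square-root singularity at zero coupling.

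For $N=2$ one has $\lambda=2q/(1+q^2)=\alpha-1$. The brick-wall ring of maps $\Phi_2(\cdot,\alpha)$ thus has entropy per site
\begin{equation}
\frac hd=\ln\Bigl(1+\sqrt{\alpha(2-\alpha)}\Bigr)+4\ln\frac{\sqrt{1+2g}+\sqrt{g^2+2g}}{1+g}.
\end{equation}

\section{Ergodicity and spectrum}

We identify functions on the cube with functions on $\T^V$ that are even in every angle. Write $f=\sum_k\hat f(k)z^k$, where $k$ runs over the integer vectors with finitely many nonzero entries. Let $|k|_1=\sum_i|k_i|$, and let $|k|_2$ be the Euclidean norm. We denote the norm of $L^2(m)$ by $\|f\|$ and put
\begin{equation}
\|f\|_{(r)}^2=\sum_kr^{2|k|_1}|\hat f(k)|^2,\qquad [f]^2=\sum_k|k|_1\,|\hat f(k)|^2 .
\end{equation}
If $f$ is a $C^1$ function of finitely many variables, then $[f]^2\le\sum_i\|\partial f/\partial\theta_i\|^2<\infty$. The FP operator $P$, acting on densities relative to the invariant measure, is the adjoint of the isometry $Uf=f\circ F$.

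The first result holds on finite and infinite networks alike. It is proved in Appendix C.

\begin{theorem}\label{mix}
For $f,\varphi\in L^2(\mu)$ with $[f]<\infty$, and all $n\ge0$,
\begin{equation}\label{decay}
\left|\int f\cdot(\varphi\circ\Phi^n)\,d\mu-\int f\,d\mu\int\varphi\,d\mu\right|\le\rho^n\,[f]\,\|\varphi\|,
\qquad \rho=\frac{1+\sqrt2\,\lambda_*}{\sqrt2+\lambda_*}<1 .
\end{equation}
The system $(\Phi,\mu)$ is exact, hence ergodic. For finite $V$, $\mu$ is its only absolutely continuous invariant probability measure. Moreover,
\begin{equation}\label{two}
\int c_j\cdot(c_i\circ\Phi^n)\,d\mu=\frac{\delta_{ij}}2\Bigl(\lambda_i\prod_{l}\prod_{j'}\bigl(\epsilon^{(l)}_{ij'}\bigr)^2\Bigr)^n .
\end{equation}
\end{theorem}

Neither the rate nor the prefactor in (\ref{decay}) depends on the network or on the coupling constants.

For finite $V$ and $R>1$, let $\mathcal H_R$ be the Hilbert space of functions on the cube with $\|f\|_{(R)}<\infty$. Every function analytic near the cube belongs to one of these spaces. Appendix D determines the spectrum.

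\begin{theorem}\label{spec}
Let $V$ be finite. The operator $P$ is compact on every $\mathcal H_R$. It maps the polynomials of total degree at most $n$ in the $c_i$ into themselves, and these polynomials contain all generalized eigenfunctions whose eigenvalue exceeds $\lambda_*^{n+1}$ in modulus. If the layers are reciprocal, the nonzero eigenvalues of $P$, with algebraic multiplicity, are the nonzero numbers among
\begin{equation}\label{Lambda}
\Lambda_k=\prod_i\lambda_i^{k_i}\;\prod_{l=1}^L\prod_{i<j}\bigl(\epsilon^{(l)}_{ij}\bigr)^{2\max(k_i,k_j)},
\qquad k\in\{0,1,2,\dots\}^V,
\end{equation}
where $0^0=1$.
\end{theorem}

Since $|\Lambda_k|$ does not increase with any $k_i$, the largest modulus after $\Lambda_0=1$ is attained at a unit vector $k$. For the brick-wall ring of maps $\Phi_2(\cdot,\alpha)$,
\begin{equation}
\Lambda_k=(\alpha-1)^{\sum_ik_i}\left(\frac{1-g}{1+g}\right)^{2\sum_i\max(k_i,k_{i+1})},
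\end{equation}
and the leading resonance is $(\alpha-1)\epsilon^4$ for every size.

The spectrum also detects the interaction. Without coupling, the numbers (\ref{Lambda}) are closed under multiplication. For a coupled pair with $\ln|\lambda_1|$, $\ln|\lambda_2|$ and $\ln|\epsilon|$ rationally independent, the product $\Lambda_{(1,0)}\Lambda_{(0,1)}=\lambda_1\lambda_2\epsilon^4$ is not an eigenvalue.

On an infinite lattice the natural initial states, such as Lebesgue measure, are singular with respect to $\mu$, so Theorem \ref{mix} does not apply to them. Let $V=\Z^D$. Assume that the links have bounded length and that all parameters are invariant under the translations in $p\Z^D$, for some integer $p\ge1$. A \emph{box} will mean a lattice cube made of whole period cells. For a $p\Z^D$-invariant probability measure $\nu$ on $[0,1]^V$, the relative entropy density is
\begin{equation}\label{s}
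s(\nu)=\lim_{|\Delta|\to\infty}\frac{H(\nu_\Delta|\mu_\Delta)}{|\Delta|}=\sup_\Delta\frac{H(\nu_\Delta|\mu_\Delta)}{|\Delta|}.
\end{equation}
Here $\Delta$ runs over boxes, $\nu_\Delta$ is the marginal on $\Delta$, and $H(\nu|\eta)=\int\ln(d\nu/d\eta)\,d\nu$, which is taken to be infinite unless $\nu\ll\eta$. The limit exists and equals the supremum because $\mu$ is a product measure \cite[Ch.~15]{Georgii}. Appendix E proves the following theorem.

\begin{theorem}\label{srb}
Under these assumptions, and for all coupling constants, $s(\nu)<\infty$ implies $s(\Phi^n_*\nu)\to0$. In particular, every finite marginal of $\Phi^n_*\nu$ converges in total variation to that of $\mu$. Thus $\mu$ is the only $\Phi$-invariant and $p\Z^D$-invariant probability measure with finite $s$.
\end{theorem}

Lebesgue measure on $[0,1]^{\Z^D}$ has finite $s$, since $\ln\mu_\beta$ is integrable on $[0,1]$. Its images therefore converge to $\mu$, and in this sense $\mu$ is the SRB measure of the infinite lattice.

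\section{Conclusion}

The maps of Jafarizadeh and Behnia admit a coupling with feedback that remains solvable on every network and at every strength. Because this coupling never lowers the degree of a Fourier mode, we could obtain the invariant measure, a uniform mixing bound, the resonances and the approach to equilibrium in infinite volume. The entropy follows from the invariance and from uniform expansion.

The results concern the particular non-invertible coupling (\ref{C}), with every one-site map in its chaotic range. They do not cover ordinary diffusive coupling. For general layers the entropy remains the integral in Theorem \ref{ent}, and for non-reciprocal layers the resonances are given as eigenvalues of finite matrices. Closed forms in these cases, and the individual Lyapunov exponents, are left open.

\appendix
\section{Derivation of the invariant measure}

For real $\epsilon$ we have $M_\epsilon(1/w)=1/M_\epsilon(w)$. Hence, for every integer $b$ and $|w|=1$,
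\begin{equation}\label{series}
M_\epsilon(w)^b=\epsilon^{|b|}+\sum_{n\ge1}a_n\,w^{\,n\sgn b}.
\end{equation}
The series converges absolutely, and it is absent if $b=0$ or $\epsilon=1$. We write $\e_i$ for the unit vectors and put $\sgn0=0$. A \emph{frequency} of a function is an index at which its Fourier coefficient is nonzero.

\begin{lemma}\label{freq}
Let $G$ be $B$ or a layer $C_g$.

(a) Every frequency $k'$ of $z^k\circ G$ satisfies $|k'|_1\ge|k|_1$.

(b) If $G=B$, or if $g$ is reciprocal, every frequency $k'\ne k$ satisfies $|k'|_2>|k|_2$. The coefficient of $z^k$ is $\prod_i\lambda_i^{|k_i|}$ for $B$, and $\prod_{i<j}\epsilon_{ij}^{2\max(|k_i|,|k_j|)}$ for $C_g$.

(c) If $k=\pm\e_i$, the coefficient of $z^k$ is $\lambda_i$ for $B$, and $\prod_j\epsilon_{ij}^2$ for any layer. All other frequencies satisfy $|k'|_1\ge2$.
\end{lemma}

\begin{proof}
Put $\sigma_i=\sgn k_i$. Since $B_i$ has real coefficients,
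\[
z^k\circ B=\prod_{k_i\ne0}B_i(z_i^{\sigma_i})^{|k_i|},\qquad B_i(w)=\lambda_iw+O(w^2).
\]
This proves all the assertions about $B$.

For a layer,
\begin{equation}\label{prod}
z^k\circ C_g=z^k\prod_{i,j}M_{\epsilon_{ij}}(z_iz_j)^{k_i}\,M_{\epsilon_{ij}}(z_i/z_j)^{k_i},
\end{equation}
and only finitely many factors differ from $1$. By (\ref{series}), each term of the expanded product has index
\begin{equation}\label{kprime}
k'=k+\sum_{i,j}\sum_\pm n^\pm_{ij}\,\sigma_i(\e_i\pm\e_j),\qquad n^\pm_{ij}\ge0 .
\end{equation}
Now $\sigma_i(\e_i\pm\e_j)\cdot\sigma=\sigma_i^2\pm\sigma_i\sigma_j\ge0$. Therefore
\[
|k'|_1\ge k'\cdot\sigma\ge k\cdot\sigma=|k|_1,
\]
which is (a). If $k=\pm\e_i$, then (\ref{kprime}) gives $|k'_i|=1+\sum_{j,\pm}n^\pm_{ij}$, and (c) follows.

If $g$ is reciprocal, we combine the factors $(i,j)$ and $(j,i)$ in (\ref{prod}):
\[
z^k\circ C_g=z^k\prod_{i<j}\ \prod_{u=\e_i\pm\e_j}M_{\epsilon_{ij}}(z^u)^{k\cdot u}.
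\]
The terms now have indices $k'=k+\sum_un_u\sgn(k\cdot u)\,u$, where $n_u\ge0$ and the sum is over the $u$ with $k\cdot u\ne0$. Thus
\[
k'\cdot k=|k|_2^2+\sum_un_u\,|k\cdot u| .
\]
If some $n_u$ is positive, the Cauchy-Schwarz inequality gives $|k'|_2>|k|_2$. The remaining term has coefficient $\prod_{i<j}\epsilon_{ij}^{|k_i+k_j|+|k_i-k_j|}$, and this exponent equals $2\max(|k_i|,|k_j|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
By part (a), $\int z^k\circ G\,dm=0$ for every $k\ne0$. So $G_*m$ and $m$ have the same Fourier coefficients and are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $K_S$ be the principal submatrix of $K$ with index set $S$, and put $\det K_\emptyset=1$. The identity $\det(I+XY)=\det(I+YX)$ gives
\begin{equation}
\mathcal D(t):=\det\Bigl(I+\sum_at_a\,v_au_a^{T}\Bigr)=\sum_S\det K_S\prod_{a\in S}t_a .
\end{equation}

Suppose that all the minors are nonnegative, so that $\mathcal D(t)\ge1$ for $t\ge0$. By (\ref{series}), the frequencies of $z^k\circ C=z^k\prod_aM_{\epsilon_a}(z^{u_a})^{k\cdot v_a}$ have the form
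\[
k'=k+\sum_an_a\sgn(k\cdot v_a)\,u_a=\Bigl(I+\sum_at_a\,u_av_a^{T}\Bigr)k .
\]
Here $t_a=n_a/|k\cdot v_a|\ge0$ if $k\cdot v_a\ne0$, and $t_a=0$ otherwise. The last matrix has determinant $\mathcal D(t)\ne0$. Hence $k\ne0$ implies $k'\ne0$, and $m$ is invariant.

Conversely, suppose that $m$ is invariant for all positive $g=(g_a)$. Since $\phi'_{g_a}(0)=g_a$, the Jacobian determinant of $C$ at $\theta=0$ is $\mathcal D(g)$. If $|\mathcal D(g)|<1$, a small closed ball $W$ about $0$ satisfies
\[
m(C(W))<m(W)\le m\bigl(C^{-1}(C(W))\bigr),
\]
which contradicts invariance. So $|\mathcal D|\ge1$ on the positive orthant. By continuity and $\mathcal D(0)=1$, we have $\mathcal D\ge1$ on its closure. Take $t_a=T$ for $a\in S$ and $t_a=0$ otherwise, divide by $T^{|S|}$, and let $T\to\infty$. This gives $\det K_S\ge0$.
\end{proof}

\section{Derivation of the entropy}

By (\ref{A}), $(A_g)_{ii}\ge\sum_{j\ne i}|(A_g)_{ij}|$. Looking at a coordinate where $|v_i|$ is largest, we obtain
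\begin{equation}
|(I+A_g)v|_\infty\ge|v|_\infty .
\end{equation}
The same holds for $I+tA_g$ with $0\le t\le1$. All eigenvalues of these matrices thus have modulus at least $1$, and continuity in $t$ gives $\det(I+A_g)\ge1$. The derivative of $B$ expands the maximum norm by at least $\min_i\min_\T|B_i'|>1$. Hence $F$ is an analytic expanding map.

We use two standard facts. First, a $C^2$ expanding map $F$ of a compact connected manifold that preserves the normalized volume $m$ has entropy $\int\ln|\det DF|\,dm$ (Rokhlin's formula, see \cite{VO}). Second, a continuous finite-to-one factor map between compact systems preserves the entropy of invariant measures \cite{LW}. The map from the torus to the cube is at most $2^{|V|}$-to-one, and each factor of $F$ preserves $m$. The chain rule therefore gives
\begin{equation}
h(\mu,\Phi)=\sum_i\int\ln|B_i'|\,dm+\sum_lJ(g^{(l)}).
\end{equation}

For $a,b>0$ we have
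\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}\ln\Bigl(a^2\cos^2\frac\psi2+b^2\sin^2\frac\psi2\Bigr)d\psi=2\ln\frac{a+b}2 .
\end{equation}
This is the mean value property, because the integrand equals $\ln\bigl|\frac{a+b}2+\frac{a-b}2e^{\ii\psi}\bigr|^2$. For $g>0$,
\[
\phi_g'(\psi)=\frac g{\cos^2(\psi/2)+g^2\sin^2(\psi/2)},
\]
so (\ref{mean}) gives $\int\ln|M_\epsilon'|\,dm=\ln\frac{4g}{(1+g)^2}=\ln(1-\epsilon^2)$.

For a single site, differentiating $M_{q^N}(B(z))=M_q(z)^N$ gives $|M'_{q^N}(B)|\,|B'|=N|M_q'|$ on $\T$. We take logarithms and integrate, using the invariance of $m$:
\[
\int\ln|B'|\,dm=\ln\frac{N(1-q^2)}{1-q^{2N}} .
\]
This proves (\ref{h}).

In a pairwise layer the matrix $I+A_g$ is block diagonal. The block of a linked pair of strength $g$ has determinant
\[
(1+t^++t^-)^2-(t^+-t^-)^2=(1+2t^+)(1+2t^-).
\]
Both $\theta_i+\theta_j$ and $\theta_i-\theta_j$ are uniformly distributed, and
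\[
1+2\phi_g'(\psi)=\frac{(1+2g)\cos^2(\psi/2)+(g^2+2g)\sin^2(\psi/2)}{\cos^2(\psi/2)+g^2\sin^2(\psi/2)} .
\]
Applying (\ref{mean}) to the numerator and the denominator yields (\ref{J}). \qed

\section{Derivation of the mixing bound}

For $0<r<1$ put $\omega(r)=rM_{\lambda_*}(r)$, so that $\omega(r)<r$.

\begin{lemma}\label{sub}
For $f\in L^2(m)$ and $0<r<1$,
\begin{equation}\label{subord}
\|Uf\|_{(r)}\le\|f\|_{(\omega(r))},\qquad \|Pf\|_{(1/\omega(r))}\le\|f\|_{(1/r)} .
\end{equation}
\end{lemma}

\begin{proof}
We first treat a layer, using the principle that a triangular contraction remains a contraction under monotone weights. This principle is due to Katsnelson; see \cite{CP}. Let $Q_n$ be the orthogonal projection onto the modes with $|k|_1\le n$. By Lemma \ref{freq}(a), $Q_n(f\circ C_g)=Q_n((Q_nf)\circ C_g)$. Composition with $C_g$ is an isometry, so $\|Q_n(f\circ C_g)\|\le\|Q_nf\|$. Since
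\[
\|f\|_{(r)}^2=(1-r^2)\sum_{n\ge0}r^{2n}\|Q_nf\|^2,
\]
we conclude that
\begin{equation}\label{layer}
\|f\circ C_g\|_{(r)}\le\|f\|_{(r)} .
\end{equation}

We next treat $B$. Let $f$ be a trigonometric polynomial, and let $\tilde f$ be its extension that is harmonic in each complex variable. Then $\|f\|_{(r)}^2=\int|\tilde f(rz)|^2dm$, and the corresponding extension of $f\circ B$ to the polydisc is $\tilde f\circ B$. The Schwarz-Pick lemma, applied to $B_i(w)/w$, gives
\[
|B_i(w)|\le rM_{|\lambda_i|}(r)\le\omega(r)\qquad(|w|\le r).
\]
Littlewood's subordination theorem \cite{CM} states that $\int v\circ\chi\,dm\le\int v\,dm$ on $\T$ whenever $v$ is continuous and subharmonic in the plane and $\chi$ is a holomorphic self-map of the closed disc with $\chi(0)=0$. We apply it in one variable at a time, with $\chi(w)=B_i(rw)/\omega(r)$, and find
\begin{equation}\label{local}
\|f\circ B\|_{(r)}^2=\int|\tilde f(B(rz))|^2dm\le\int|\tilde f(\omega(r)z)|^2dm=\|f\|^2_{(\omega(r))} .
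\end{equation}
By density this inequality holds on $L^2(m)$.

Combining (\ref{local}) with (\ref{layer}) for each layer gives the first inequality of (\ref{subord}). The second follows by duality, since
\[
|\langle Pf,\varphi\rangle|=|\langle f,U\varphi\rangle|\le\|f\|_{(1/r)}\|\varphi\|_{(\omega(r))}
\]
for every trigonometric polynomial $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mix}]
Write $M=M_{\lambda_*}$. For $a,b\in[0,1]$,
\[
M(ab)-M(a)M(b)=\frac{\lambda_*(1-\lambda_*)(1-ab)(1-a)(1-b)}{(1+\lambda_*ab)(1+\lambda_*a)(1+\lambda_*b)}\ge0,
\]
so $M(r)^j\le M(r^j)$ for integers $j\ge1$. The function $y\mapsto M(\sqrt y)^2$ is concave, because its derivative $(1-\lambda_*^2)(1+\lambda_*/\sqrt y)(1+\lambda_*\sqrt y)^{-3}$ is nonincreasing. The substitution $y=r^{2j}$ and Jensen's inequality give
\begin{equation}\label{rho}
2\int_0^1\omega(r)^{2j}\frac{dr}r\le\frac1j\int_0^1M(\sqrt y)^2dy\le\frac{M(2^{-1/2})^2}{j}=\frac{\rho^2}j .
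\end{equation}

For $\varphi$ of mean zero, define
\[
\|\varphi\|_-^2=\sum_{k\ne0}\frac{|\hat\varphi(k)|^2}{|k|_1}=2\int_0^1\|\varphi\|_{(r)}^2\frac{dr}r .
\]
Lemma \ref{sub} and (\ref{rho}) give $\|U\varphi\|_-\le\rho\|\varphi\|_-$. By the Cauchy-Schwarz inequality,
\[
|\langle f,U^n\varphi\rangle|\le[f]\,\|U^n\varphi\|_-\le\rho^n[f]\,\|\varphi\| .
\]
Subtracting the mean from a general $\varphi$ gives (\ref{decay}).

It follows that $P^nf\to\int f\,dm$ in $L^2$ for trigonometric polynomials. Since $P$ is a contraction, the same holds for every $f\in L^2$. This is exactness, because $U^nP^n$ is the conditional expectation given the state at time $n$. For finite $V$, the measure $\mu$ is ergodic and equivalent to Lebesgue measure, which gives uniqueness.

Finally, parts (a) and (c) of Lemma \ref{freq} show that
\[
Q_1U^nz_i^{\pm1}=\Bigl(\lambda_i\prod_{l,j'}\bigl(\epsilon^{(l)}_{ij'}\bigr)^2\Bigr)^nz_i^{\pm1}.
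\]
As $c_i=(z_i+z_i^{-1})/2$, this proves (\ref{two}).
\end{proof}

\section{Derivation of the spectrum}

The operators $U$ and $P$ commute with the reflections of the angles, so they act on functions on the cube. Let $E_n$ be the space of polynomials of total degree at most $n$ in the $c_i$. It is the even part of the range of $Q_n$, and it has the basis
\[
\Psi_k=\prod_i\cos k_i\theta_i,\qquad k_i\ge0,\quad|k|_1\le n .
\]
By Lemma \ref{freq}(a), $U$ preserves the kernel of $Q_n$. Hence $P$ preserves $E_n$.

Put $r=1/R$. The second inequality of (\ref{subord}) shows that $P$ is bounded on $\mathcal H_R$ and that
\begin{equation}\label{tail}
\|(I-Q_n)Pf\|_{(R)}\le\Bigl(\frac{\omega(r)}r\Bigr)^{n+1}\|Pf\|_{(1/\omega(r))}\le M_{\lambda_*}(r)^{n+1}\|f\|_{(R)} .
\end{equation}
Thus $P$ is the norm limit of the finite-rank operators $Q_nP$, and is compact.

By (\ref{tail}), the operator induced by $P$ on $\mathcal H_R/E_n$ has norm at most $M_{\lambda_*}(r)^{n+1}$. If $|\Lambda|$ exceeds this number, $P-\Lambda$ is invertible on the quotient, so every generalized eigenfunction for $\Lambda$ lies in $E_n$. In particular, all generalized eigenfunctions with $\Lambda\ne0$ are polynomials, and they belong to every $\mathcal H_R$. Letting $R\to\infty$ lowers the threshold to $\lambda_*^{n+1}$.

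Now let the layers be reciprocal, and define $\Lambda_k$ for all integer vectors by replacing $k_i$ with $|k_i|$ in (\ref{Lambda}). By Lemma \ref{freq}(b), composition with each factor of $F$ preserves the closed span of the modes with $|k'|_2>|k|_2$. Modulo this span, it multiplies $z^k$ by the coefficient given in the lemma. So $Uz^k-\Lambda_kz^k$ lies in the span. Taking adjoints, and averaging over the signs of the $k_i$, we obtain
\begin{equation}
P\Psi_k=\Lambda_k\Psi_k+\sum_{|k'|_2<|k|_2}a_{k'k}\Psi_{k'}
\end{equation}
with some coefficients $a_{k'k}$. When the basis of $E_n$ is ordered by $|k|_2$, the matrix of $P$ is therefore triangular, with diagonal entries $\Lambda_k$. Since $n$ is arbitrary, Theorem \ref{spec} follows. \qed

\section{Convergence on the infinite lattice}

We use the variational formula for probability measures on a compact metric space,
\begin{equation}\label{DV}
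H(\nu|\eta)=\sup_\psi\Bigl(\int\psi\,d\nu-\ln\int e^\psi d\eta\Bigr),
\end{equation}
where $\psi$ runs over continuous functions \cite[Sec.~1.4]{DE}. It implies that relative entropy does not increase when a continuous map is applied to both measures. Write $\nu_n=\Phi^n_*\nu$, and fix $\delta>0$ and $0<t<1$.

\medskip\noindent\emph{Step 1: a polynomial comparison density.}
By (\ref{s}) there is a box $W$ with $H(\nu_W|\mu_W)>|W|(s(\nu)-\delta)$. By (\ref{DV}) and the Weierstrass theorem, there is a strictly positive polynomial $w$ in the $c_i$, $i\in W$, such that
\[
\int w\,d\mu=1,\qquad\int\ln w\,d\nu>|W|\bigl(s(\nu)-\delta\bigr).
\]
Let $\Delta$ be a large box tiled by translates of $W$, and let $f$ be the product of the corresponding translates of $w$. The periodicity of $\nu$ and (\ref{s}) give
\begin{equation}\label{close}
H(\nu_\Delta|f\mu_\Delta)=H(\nu_\Delta|\mu_\Delta)-\int\ln f\,d\nu\le\delta|\Delta| .
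\end{equation}
The norm $\|\cdot\|_{(2)}$ is multiplicative over disjoint sets of sites. Hence $\|f\|^2_{(2)}=e^{\kappa|\Delta|}$, where $\kappa=|W|^{-1}\ln\|w\|_{(2)}^2$ does not depend on $\Delta$.

\medskip\noindent\emph{Step 2: evolution of this density.}
Let $\Phi_\Delta$ be the coupled map on $[0,1]^\Delta$ that keeps only the links inside $\Delta$. Let $P_\Delta$ be its FP operator, and put $f_n=P_\Delta^nf$. This is a strictly positive polynomial probability density.

Define $r_0=1/2$ and $r_{n+1}=\omega(r_n)$. Then $r_n\to0$, because $r_{n+1}\le M_{\lambda_*}(1/2)\,r_n$. Lemma \ref{sub}, and the bound $|\hat f_n(k)|\le1$ for a probability density, give respectively
\[
\|f_n\|^2_{(1/r_n)}\le e^{\kappa|\Delta|},\qquad\|f_n\|^2_{(t)}\le\Bigl(\frac{1+t^2}{1-t^2}\Bigr)^{|\Delta|}.
\]
Put $\tau_n=\ln t/\ln(tr_n)\in(0,1)$, so that $t^{1-\tau_n}r_n^{-\tau_n}=1$ and $\tau_n\to0$. H\"older's inequality for the Fourier sums gives $\|f_n\|\le\|f_n\|_{(t)}^{1-\tau_n}\|f_n\|_{(1/r_n)}^{\tau_n}$. Therefore
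\begin{equation}\label{renyi}
\frac{\ln\|f_n\|^2}{|\Delta|}\le\ln\frac{1+t^2}{1-t^2}+\kappa\tau_n .
\end{equation}

\medskip\noindent\emph{Step 3: comparison with the true state.}
Let $\eta_n=(\Phi_\Delta^n)_*\nu_\Delta$. By (\ref{close}) and monotonicity, $H(\eta_n|f_n\mu_\Delta)\le\delta|\Delta|$. Taking $\psi=\ln f_n$ in (\ref{DV}) gives
\[
\int\ln f_n\,d\eta_n\le H(\eta_n|f_n\mu_\Delta)+\ln\|f_n\|^2 .
\]
Consequently
\begin{equation}\label{compare}
H(\eta_n|\mu_\Delta)=H(\eta_n|f_n\mu_\Delta)+\int\ln f_n\,d\eta_n\le2\delta|\Delta|+\ln\|f_n\|^2 .
\end{equation}

\medskip\noindent\emph{Step 4: removal of the boundary.}
Let the integer $R_0$ bound the length of the links. Remove from $\Delta$ a boundary shell of width $npLR_0$, and call the remaining box $\Delta'$. In $n$ time steps the deleted links cannot influence $\Delta'$, so $\nu_n$ and $\eta_n$ have the same marginal there. Thus $H((\nu_n)_{\Delta'}|\mu_{\Delta'})\le H(\eta_n|\mu_\Delta)$.

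The measure $\nu_n$ is $p\Z^D$-invariant. Let $\Delta$ grow with $n$ fixed, so that $|\Delta'|/|\Delta|\to1$. From (\ref{renyi}) and (\ref{compare}) we obtain
\begin{equation}
s(\nu_n)\le2\delta+\ln\frac{1+t^2}{1-t^2}+\kappa\tau_n .
\end{equation}
Letting $n\to\infty$, and then $\delta\to0$ and $t\to0$, gives $s(\nu_n)\to0$.

For any fixed box, (\ref{s}) gives $H((\nu_n)_\Delta|\mu_\Delta)\le|\Delta|\,s(\nu_n)\to0$. Pinsker's inequality turns this into convergence in total variation. If $\nu$ is also $\Phi$-invariant, then $\nu_n=\nu$ for all $n$, so $\nu=\mu$. \qed

\end{document}
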